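\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.3in,left=1in,right=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
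\DeclareMathOperator{\HH}{H}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A counterexample to Rossi's conjecture]{Reduction numbers and Hilbert coefficients:\\[2mm] a counterexample to Rossi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an $\m$-primary ideal of a Cohen-Macaulay local ring $(R,\m)$ with infinite residue field, and let $Q$ be a minimal reduction of $I$. Rossi's conjecture asserts that $r_Q(I)\le e_1(I)-e_0(I)+\ell(R/I)+1$. It is known in dimension at most two and in equal characteristic zero. We show that it is false in mixed characteristic $(0,p)$ for every prime $p$. In a fixed dimension, the reduction number can exceed the conjectured bound by an arbitrarily large amount.
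\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\ge1$ with infinite residue field, and let $I$ be an $\m$-primary ideal. Write $\ell(-)$ for length. The \emph{Hilbert coefficients} $e_i(I)$ are the integers such that, for all large $n$,
\[
\ell(R/I^n)=e_0(I)\binom{n+d-1}{d}-e_1(I)\binom{n+d-2}{d-1}+\dots+(-1)^de_d(I).
\]
If $Q$ is a minimal reduction of $I$, then $r_Q(I)=\min\{n\ge0\mid I^{n+1}=QI^n\}$ is the \emph{reduction number} of $I$ with respect to $Q$. Huneke \cite{huneke} and Ooishi \cite{ooishi} proved that $r_Q(I)\le1$ if and only if $e_1(I)=e_0(I)-\ell(R/I)$. Much of the later work on Hilbert polynomials asks how far the coefficients control the reduction number in general.

Huckaba \cite{huckaba} showed that
\begin{equation}\label{eq:huckaba}
e_1(I)=\sum_{k\ge0}\ell\left(\frac{I^{k+1}}{QI^k}\right)
\end{equation}
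when the associated graded ring of $I$ has depth at least $d-1$. In their study of tight Hilbert polynomials, Goel, Mukundan and Verma \cite{gmv} derived such formulas for admissible filtrations from intersection conditions of Huneke-Itoh type. The first term of the sum in \eqref{eq:huckaba} is $e_0(I)-\ell(R/I)$, and the terms with $1\le k<r_Q(I)$ are positive. Hence \eqref{eq:huckaba} implies
\begin{equation}\label{eq:rossi}
r_Q(I)\le e_1(I)-e_0(I)+\ell(R/I)+1.
\end{equation}

Rossi \cite[Corollary 1.5]{rossi} proved \eqref{eq:rossi} for $d\le2$ with no depth or intersection condition. The assertion that it holds in every dimension, for every minimal reduction $Q$, is known as \emph{Rossi's conjecture}; see \cite[Conjecture 1.1]{kumashiro} and \cite{sy}. Ghezzi, Goto, Hong and Vasconcelos \cite{gghv} asked whether it holds at least after adding a correction term that depends on $d$. Goto, Nishida and Ozeki \cite{gno} proved it when the right side equals $2$, and further cases appear in \cite{ms,sy}. Recently Kumashiro \cite{kumashiro} proved the conjecture for rings containing a field of characteristic zero, or of characteristic greater than $e_1(I)-e_0(I)+\ell(R/I)$. He uses a coefficient field to construct endomorphisms of the Sally module, and applies the Cayley-Hamilton theorem to them.

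The objective of this paper is to show that the conjecture fails for rings that do not contain a field.

\begin{Theorem}\label{main}
Let $p$ be a prime. There is an integer $d(p)$ with the following property. For all $d\ge d(p)$ and $n\ge1$, there exist a $d$-dimensional Cohen-Macaulay local ring $(R,\m)$ of mixed characteristic $(0,p)$ with algebraically closed residue field, an ideal $I$ with $\m^2\subseteq I\subseteq\m$, and a minimal reduction $Q$ of $I$ such that
\[
r_Q(I)\ \ge\ e_1(I)-e_0(I)+\ell(R/I)+1+n.
\]
\end{Theorem}

Since $d(p)$ does not depend on $n$, no correction term depending only on the dimension makes \eqref{eq:rossi} true for all minimal reductions.

The paper is organized as follows. In section 2, we fix notation and bound $e_1(I)$ by the index of one lattice in another over a discrete valuation ring.

In section 3, we study operators given by matrices of the form $\Phi H/p$. If $p$ were an indeterminate, the Cayley-Hamilton theorem would give a monic equation of degree $\rank(H\bmod p)$ on the image of such an operator. We show that this can fail when $p$ is a prime number. The starting point is an Artinian ring that does not lift modulo $p^2$. The ring goes back to Berthelot and Ogus \cite[\S3]{bo}, and the argument for non-liftability follows Hochster \cite{hochster}.

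In section 4, we make the gap between the degree and the rank arbitrarily large. We also arrange that $\Phi$ is linear, $\Phi H/p$ is constant, and $H$ is a product of a bounded number of linear matrices.

In section 5, we use these matrices to build $R$ as a square-zero extension. Square-zero ideals are also used to prescribe Sally modules in \cite[Section 4]{kumashiro}. Here the ring must act on the square-zero ideal through given matrices, and the main point is to achieve this without making $e_1(I)$ too large. In section 6, we estimate both sides of \eqref{eq:rossi} and prove Theorem \ref{main}.

\section{Preliminaries}

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$ and $W$ is its ring of Witt vectors. Thus $W$ is a discrete valuation ring of characteristic zero with uniformizer $p$ and residue field $\kk$. A bar denotes reduction modulo $p$. If $P=\kk[t_1,\dots,t_\nu]$, we put $\wt P=W[t_1,\dots,t_\nu]$.

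Matrices act on column vectors, and $\one$ denotes an identity matrix. The \emph{degree} of a matrix over a polynomial ring is the largest total degree of its entries. A matrix over $\wt P$ is \emph{constant} if its entries lie in $W$.

\begin{Theorem}[Bourbaki, {\cite[Ch.~VII, \S4, no.~9, Theorem 6]{bourbaki}}]\label{bourbaki}
Let $M$ be a finitely generated torsion-free module over a Noetherian normal domain. Then $M$ has a free submodule $F$ such that $M/F$ is isomorphic to an ideal.
\end{Theorem}

\begin{Lemma}\label{factor}
Let $g\ge1$. A matrix $X$ of degree at most $g$ over $\wt P$ is a product of $g$ rectangular matrices of degree at most $1$.
\end{Lemma}

\begin{proof}
For $g\ge2$, write $X=X_0+\sum_it_iX_i$ with all $\deg X_i\le g-1$. Then $X$ is the block row $(\one,t_1\one,\dots,t_\nu\one)$ times the block column with blocks $X_0,\dots,X_\nu$. Now use induction on $g$.
\end{proof}

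Let $T=\{T_1,\dots,T_{d-1}\}$ be a set of indeterminates. Put
\begin{equation}\label{eq:ADV}
A=W[pT]_{(p,\,pT)},\qquad D=A[T],\qquad V=W[T]_{(p)},
\end{equation}
so that $A\subseteq D\subseteq V$. The ring $A$ is regular local of dimension $d$, with maximal ideal $\fa=(p,pT_1,\dots,pT_{d-1})$. We have $\fa D=pD$ and $D/pD=\kk[T]$. The ring $V$ is the valuation ring of the $\fa$-adic order, so $A\cap p^iV=\fa^i$. The map $x\mapsto p^{-i}x \bmod pV$ identifies $\fa^i/\fa^{i+1}$ with the space of polynomials of degree at most $i$ in $\kk[T]$. If $x\in W[T]$ has degree at most $i$, then $p^ix\in A$.

\begin{Proposition}\label{lattice}
Let $R=A\oplus R_+$ be a commutative $A$-algebra, where $R_+$ is a free $A$-module of finite rank. Let $\B$ be a $V$-subalgebra of $R\otimes_A\Frac A$ which is a finite $V$-module and satisfies $R_+\subseteq p\B$. Then $R$ is a $d$-dimensional Cohen-Macaulay local ring with maximal ideal $\m=\fa\oplus R_+$. If $I$ is an ideal with $\fa R\subseteq I\subseteq\m$, then $Q=\fa R$ is a minimal reduction of $I$, and
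\[
e_0(I)=\rank_AR,\qquad e_1(I)\le\ell_V(\B/VR).
\]
\end{Proposition}

\begin{proof}
Let $x\in R_+$. Multiplication by $x/p$ preserves the lattice $\B$. Hence the $i$-th coefficient of the characteristic polynomial of $x$ on $R$ lies in $A\cap p^iV=\fa^i$, and $x$ is integral over $Q$. Therefore $R$ is local with maximal ideal $\m$, and $Q$ is a reduction of $I$. It is a minimal reduction since it has $d$ generators. As $R$ is free over $A$, it is Cohen-Macaulay and $e_0(I)=\ell(R/Q)=\rank_AR$.

For $s\ge1$, let $\Lambda_s$ be the image of $VR\cap p^s\B$ in the $\kk(T)$-vector space $VR/pVR$. By the theory of elementary divisors, $\sum_{s\ge1}\dim\Lambda_s=\ell_V(\B/VR)$.

Let $0\le i<l$. Since $I^l\subseteq p^l\B$, division by $p^i$ embeds $(I^l\cap Q^i)/(I^l\cap Q^{i+1})$ in $\Lambda_{l-i}$. In an $A$-basis of $R$, the coordinates of the image are polynomials of degree at most $i$. The space $\Lambda_{l-i}$ projects injectively to some set of $\dim\Lambda_{l-i}$ coordinates. It follows that
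\[
\ell(I^l/Q^l)\le\sum_{i=0}^{l-1}\dim\Lambda_{l-i}\binom{i+d-1}{d-1}\le\ell_V(\B/VR)\binom{l+d-1}{d-1}.
\]
On the other hand, $\ell(R/Q^l)=e_0(I)\binom{l+d-1}{d}$, so $\ell(I^l/Q^l)\big/\binom{l+d-1}{d-1}$ tends to $e_1(I)$.
\end{proof}

\section{Bockstein systems}

\begin{Definition}\label{system}
Let $P$ be a polynomial ring over $\kk$ in finitely many variables, and let $Y$ be a further indeterminate. A \emph{Bockstein system} over $P$ consists of a $P[Y]$-module $E$, an element $f\in E$, a surjective $\wt P$-linear map $\pi:\wt P^m\to E$, and matrices $\Phi,H,K$ over $\wt P$, with $K$ of size $m\times m$, such that
\[
\Phi H=pK,\qquad \pi\Phi=0,\qquad \pi K=Y\pi.
\]
The system has \emph{type} $(\rho,j)$ if $\rank\ov H\le\rho$ and no monic polynomial of degree less than $j$ in $P[Y]$ annihilates $Yf$.
\end{Definition}

\begin{Remark}
Suppose that $W$ and $p$ are replaced by $\kk[[z]]$ and $z$. Write $\Phi=\Phi_0+z\Phi_1+\cdots$ and $H=H_0+zH_1+\cdots$. Then $Y\pi=\pi\Phi_1H_0$, and $\Phi_1H_0$ has rank at most $\rho$. By the Cayley-Hamilton theorem, $YE$ is annihilated by a monic polynomial of degree $\rho$. So in equal characteristic we always have $j\le\rho$.
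\end{Remark}

In this section we construct a system with $j=\rho+1$. Let $P_0=\kk[x_1,\dots,x_6]$. Put $s_1=x_1x_2$, $s_2=x_3x_4$, $s_3=x_5x_6$, and
\[
\fc=(x_1^p,\dots,x_6^p,\ s_1+s_2+s_3)\subseteq P_0.
\]
Choose a finite free resolution
\[
\cdots\longrightarrow F_3\xrightarrow{\ d_3\ }F_2\xrightarrow{\ d_2\ }F_1\xrightarrow{\ d_1\ }P_0
\]
of $P_0/\fc$, and bases of the $F_i$. Set $S=\ker d_2$, $B=\im d_2$ and $G=F_1/B\cong\fc$. Let $\Phi_0$ be a lift of the matrix $d_2$ to $\wt P_0$. If $\wt s$ is a lift of $s\in S$, then $\Phi_0\wt s$ is divisible by $p$, and the class of $\Phi_0\wt s/p$ in $G$ depends only on $s$. This defines the $P_0$-linear \emph{Bockstein map} $\beta:S\to G$.

\begin{Lemma}\label{nolift}
The map $\beta$ does not lift to a $P_0$-linear map $S\to F_1$.
\end{Lemma}

\begin{proof}
Suppose that it does. Since $P_0/\fc$ has finite length, $\Ext^i_{P_0}(P_0/\fc,P_0)=0$ for $i=2,3$. By the vanishing for $i=3$, the lift extends to a map $\ov\alpha:F_2\to F_1$, where $\alpha$ is a matrix over $\wt P_0$. The Bockstein map of $\Phi_1=\Phi_0-p\alpha$ is zero.

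Let $\partial$ be a lift of $d_1$ and write $\partial\Phi_1=p\gamma$. Then $\ov\gamma$ vanishes on $S$. By the vanishing for $i=2$, we have $\ov\gamma=\ov{\alpha'}d_2$ for some row $\alpha'$. Replacing $\partial$ by $\partial-p\alpha'$, we may assume that
\[
\partial\Phi_1\equiv0\pmod{p^2}.
\]

Let $\Delta=\big((s_1+s_2+s_3)^p-s_1^p-s_2^p-s_3^p\big)/p\in\wt P_0$. The elements $x_i^p$ and $s_1+s_2+s_3$ lie in $\im\partial+(p)$, so $p\Delta$ lies in the square of this ideal. Hence $p\Delta\equiv\partial z\pmod{p^2}$ for some vector $z$. Then $\ov z\in\ker d_1=\im d_2$, so $z=\Phi_1z'+pz''$. This gives $p\Delta\equiv p\,\partial z''\pmod{p^2}$, and so $\ov\Delta\in\fc$.

Grade $P_0$ by $\Z^3$, with $\deg x_{2i-1}=-\deg x_{2i}$ equal to the $i$-th basis vector. The degree zero part of $P_0/\fc$ is
\[
\kk[s_1,s_2,s_3]/(s_1^p,s_2^p,s_3^p,s_1+s_2+s_3)\cong\kk[s_1,s_2]/(s_1^p,s_2^p).
\]
The image of $\ov\Delta$ in this ring is the reduction of $-\big(s_1^p+s_2^p+(-s_1-s_2)^p\big)/p$. Its coefficient of $s_1s_2^{p-1}$ is $\pm1$. Hence $\ov\Delta\notin\fc$, a contradiction.
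\end{proof}

Let $X$ be the complement of the origin in $\Spec P_0$. We use the same letter for a $P_0$-module and the sheaf it defines on $X$. The resolution is split exact on each open set $\{x_i\ne0\}$. So $S$, $B$ and $G$ are vector bundles on $X$, and $S$ is locally a direct summand of $F_2$. Recall that $\HH^0(X,\OO_X)=P_0$ and $\HH^1(X,\OO_X)=0$.

\begin{Lemma}\label{trace}
There exist an ideal $\fb\subseteq P_0$ and a $P_0$-linear map $h_0:F_1\to S$ such that the closed subscheme $\Gamma\subseteq X$ defined by $\fb$ has the following properties.\\
{\rm(1)} The map $h_0:B|_\Gamma\to S|_\Gamma$ is zero. Thus $h_0\beta$ defines an endomorphism $\kappa_0$ of $S|_\Gamma$.\\
{\rm(2)} The function $\tr\kappa_0\in\HH^0(\Gamma,\OO_\Gamma)$ is not the restriction of an element of $P_0$.
\end{Lemma}

\begin{proof}
On $\{x_i\ne0\}$ choose a lift $b_i:S\to F_1$ of $\beta$. The differences $b_i-b_{i'}$ define a class $\epsilon\in\HH^1(X,\Hom(S,B))$. If $\epsilon=0$, then the $b_i$ can be adjusted to give a lift on $X$. Since $\HH^0(X,F_1)=F_1$ and $G$ is torsion-free, this contradicts Lemma \ref{nolift}. So $\epsilon\ne0$.

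By Theorem \ref{bourbaki}, there is a surjection $\vartheta:\Hom(S,B)\to\fb$ onto an ideal, with free kernel. As $\HH^1(X,\OO_X)=0$, the class $\vartheta(\epsilon)\in\HH^1(X,\fb)$ is nonzero.

Over the fraction field of $P_0$, the trace pairing between $\Hom(B,S)$ and $\Hom(S,B)$ is perfect. Hence $\vartheta(b)=\tr(h_0b)$ for some linear map $h_0$ from $B$ to $S$ over that field. Extend $h_0$ linearly to $F_1$. After multiplying $h_0$, $\vartheta$ and $\fb$ by a common nonzero element of $P_0$, we may assume that $h_0(F_1)\subseteq S$. Locally on $X$, the ideal $\fb$ is generated by the entries of a matrix of $h_0:B\to S$. This proves (1).

The functions $\tr(h_0b_i)$ are local lifts of $\tr\kappa_0$, and their differences are $\vartheta(b_i-b_{i'})$. So the connecting map $\HH^0(\Gamma,\OO_\Gamma)\to\HH^1(X,\fb)$ sends $\tr\kappa_0$ to $\pm\vartheta(\epsilon)\ne0$. This proves (2).
\end{proof}

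\begin{Theorem}\label{basic}
Let $\rho_0=\rank S$. There is a Bockstein system of type $(\rho_0,\rho_0+1)$ over $P_0$ in which $Y$ is a nonzerodivisor on $E$.
\end{Theorem}

\begin{proof}
Choose distinct closed points $\n_1,\dots,\n_k$ of $\Gamma$ such that the closure of each associated point of $\Gamma$ contains one of them. By the Chinese remainder theorem, the map
\[
\Hom(F_2,S)\longrightarrow\prod_i\End(S/\n_iS)
\]
is surjective. So we can choose $h_1:F_2\to S$ such that $\kappa=\kappa_0+h_1|_S$ permutes a basis of each $S/\n_iS$ cyclically. Choose an element of $S$ whose image in each $S/\n_iS$ belongs to that basis.

Put $E_i=(S/\fb S)_{\n_i}$. Let $E$ be the image of $S$ in $\bigoplus_iE_i$, and let $f\in E$ be the image of the chosen element. On each $E_i$ the map $\kappa$ is invertible, and $f,\kappa f,\dots,\kappa^{\rho_0-1}f$ give a basis of $E_i$ over $\OO_{\Gamma,\n_i}$.

Let $H$ be a lift to $\wt P_0$ of the matrix
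\[
(h_0,h_1,d_3):F_1\oplus F_2\oplus F_3\longrightarrow F_2,
\]
whose image is $S$. Put
\[
\Phi=\begin{pmatrix}\Phi_0\\ p\one\\ 0\end{pmatrix},\qquad K=\Phi H/p,
\]
where the three blocks of $\Phi$ correspond to $F_1$, $F_2$ and $F_3$. The entries of $K$ lie in $\wt P_0$, because $\ov\Phi$ vanishes on $S$. Let $\pi(z)$ be the image in $E$ of $\ov H\ov z\in S$. Then $\pi$ is surjective, and $\pi\Phi=0$ by Lemma \ref{trace}(1).

If $s=\ov H\ov z$, then $\ov K\ov z=(b,s,0)$, where $b\in F_1$ represents $\beta(s)$. Thus $\pi(Kz)$ is the image of $h_0b+h_1s$, which is $\kappa\pi(z)$. So $\kappa$ preserves $E$. Letting $Y$ act as $\kappa$, we obtain a Bockstein system with $\rank\ov H=\rho_0$ in which $Y$ is injective.

Suppose that a monic polynomial of degree at most $\rho_0$ in $P_0[Y]$ annihilates $Yf$. Then a monic polynomial $g$ of degree exactly $\rho_0$ annihilates $f$. The image of $g$ in $\OO_{\Gamma,\n_i}[Y]$ must be the characteristic polynomial of $\kappa$. Let $g_1$ be the coefficient of $Y^{\rho_0-1}$ in $g$. Then $\tr\kappa+g_1$ is zero in the stalk at every associated point of $\Gamma$, so it is zero on $\Gamma$. The trace of $h_1|_S$ equals the trace of $h_1$ as an endomorphism of $F_2$, which lies in $P_0$. Hence $\tr\kappa_0$ is the restriction of an element of $P_0$, contrary to Lemma \ref{trace}(2).
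\end{proof}

\section{Linear Bockstein systems}

We now enlarge the difference $j-\rho$ and simplify the matrices. It is essential that the degrees of the matrices remain bounded as $j-\rho$ grows.

\begin{Lemma}\label{sum}
There is an integer $\delta_0\ge1$ such that, for every $q\ge1$, there is a Bockstein system of type $(q\rho_0,q\rho_0+q)$ in which $\dim_\kk E<\infty$ and the matrices $\Phi,H,K$ have degree at most $\delta_0$.
\end{Lemma}

\begin{proof}
Let $E_0$, $f_0$ and $\kappa$ be the module, the element and the action of $Y$ in Theorem \ref{basic}. Adjoin a variable $\psi$ and multiply $H$ and $K$ by $\psi$. We get a system over $P_1=P_0[\psi]$ with module $E_0[\psi]$, on which $Y$ acts as $\psi\kappa$. Let $\delta_0$ bound the degrees of its three matrices. Let $\fA\subseteq P_1[Y]$ be the annihilator of $Yf_0$, which is also the annihilator of $f_0$. We need two facts about $\fA$.

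First, $E_0[\psi]$ is torsion-free over $\kk[Y]$. This follows from the injectivity of $\kappa$ by looking at leading coefficients in $\psi$. Hence $P_1[Y]/\fA$ is flat over $\kk[Y]$.

Second, $\fA$ is homogeneous in $\psi$ and $Y$. The coefficients of $Y^{\rho_0}$ in its homogeneous elements of degree $\rho_0$ form an ideal of $P_0$, and this ideal is proper by Theorem \ref{basic}. If $\n$ is a maximal ideal containing it, then
\begin{equation}\label{eq:A}
\fA\subseteq(\n,\psi,Y^{\rho_0+1}).
\end{equation}

Let $P$ be the tensor product over $\kk$ of $q$ copies of $P_1$. Extend the $q$ copies of the system to $P$ and take their direct sum. We obtain a system with module $E'$, element $f=(f_0,\dots,f_0)$, and block diagonal matrices with $\rank\ov H\le q\rho_0$. The annihilator of $Yf$ is $\fA_1\cap\dots\cap\fA_q$, where $\fA_i$ is the extension to $P[Y]$ of the $i$-th copy of $\fA$.

Write $P[Y]=P_1[Y]\otimes_{\kk[Y]}P'[Y]$, where $P'$ is the tensor product of the last $q-1$ factors. For every ideal $\fA'$ of $P'[Y]$, flatness shows that
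\[
(P_1[Y]/\fA)\otimes_{\kk[Y]}\fA'\longrightarrow(P_1[Y]/\fA)\otimes_{\kk[Y]}P'[Y]
\]
is injective. This means that $\fA_1\cap\fA'P[Y]=\fA_1\fA'$. By induction on $q$ and \eqref{eq:A},
\[
\fA_1\cap\dots\cap\fA_q=\fA_1\cdots\fA_q\subseteq(\fM,Y^j),
\]
where $j=q(\rho_0+1)$ and $\fM$ is the maximal ideal of $P$ generated by the $q$ copies of $(\n,\psi)$.

Let $C=P[Y]\,Yf\subseteq E'$. Since $E'$ is finitely generated over $P$, the Artin-Rees lemma gives an integer $k$ with $\fM^kE'\cap C\subseteq\fM C$. Put $E=E'/\fM^kE'$. A polynomial that annihilates the image of $Yf$ in $E$ lies in $(\fM,Y^j)$. So it cannot be monic of degree less than $j$.
\end{proof}

\begin{Definition}\label{linear}
Let $\delta\ge1$. A Bockstein system is \emph{$\delta$-linear} if the following hold.\\
{\rm(1)} The matrix $K$ is constant, $\deg\Phi\le1$, and $f=\pi(v)$ for some $v\in W^m$.\\
{\rm(2)} There is a factorization $H=L_\delta\cdots L_1$ such that, for $1\le i\le\delta$, we have $\deg L_i\le1$ and the matrix $\Phi L_\delta\cdots L_i$ is constant.
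\end{Definition}

\begin{Theorem}\label{linearize}
Let $\delta=2\delta_0+2$. For every $q\ge1$ there is a $\delta$-linear Bockstein system of type $(q\rho_0,q\rho_0+q)$.
\end{Theorem}

\begin{proof}
Let $(E,f,\pi',\Phi',H',K')$ be a system over a polynomial ring $P'$ as in Lemma \ref{sum}, with $K'$ of size $m'\times m'$. Identify $E$ with $\kk^m$. Choose an $m'\times m$ matrix $C_0$ over $\wt{P'}$ whose columns are mapped by $\pi'$ to the standard basis of $E$.

Let $C$ be an $m'\times m$ matrix of new variables and put $P=P'[C]$. Make $E$ a $P[Y]$-module by means of the substitution $C\mapsto\ov{C_0}$. This substitution preserves monic polynomials, so $Yf$ is still not annihilated by any monic polynomial of degree less than $q\rho_0+q$.

Write $P=\kk[t_1,\dots,t_\nu]$. Let $\tau_1,\dots,\tau_\nu$ and $K$ be matrices over $W$ that lift the actions of $t_1,\dots,t_\nu$ and $Y$ on $\kk^m$. Let $\pi:\wt P^m\to E$ be the $\wt P$-linear extension of the reduction map $W^m\to\kk^m$. Then $\pi K=Y\pi$ and $f\in\pi(W^m)$. Since the $\ov{\tau_i}$ commute, there are constant matrices $\sigma_{ik}$ with $\tau_i\tau_k-\tau_k\tau_i=p\sigma_{ik}$. Consider the complex
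\begin{equation}\label{eq:koszul}
\bigoplus_{0\le i<k\le\nu}\varepsilon_{ik}\wt P^m\xrightarrow{\ \Psi\ }\bigoplus_{0\le i\le\nu}\varepsilon_i\wt P^m\xrightarrow{\ \Phi\ }\wt P^m\xrightarrow{\ \pi\ }E\longrightarrow0,
\end{equation}
where the symbols $\varepsilon$ label the summands and, for $i,k\ge1$,
\begin{align*}
\Phi(\varepsilon_0z)&=pz, &\Psi(\varepsilon_{0i}z)&=\varepsilon_i\,pz-\varepsilon_0(t_i-\tau_i)z,\\
\Phi(\varepsilon_iz)&=(t_i-\tau_i)z, &\Psi(\varepsilon_{ik}z)&=\varepsilon_k(t_i-\tau_i)z-\varepsilon_i(t_k-\tau_k)z+\varepsilon_0\sigma_{ik}z.
\end{align*}

Filter \eqref{eq:koszul} by weight. Give weight $0$ to $E$, $W$ and $\varepsilon_0$, and weight $1$ to $t_i$ and $\varepsilon_i$ for $i\ge1$. Give $\varepsilon_{ik}$ the sum of the weights of $\varepsilon_i$ and $\varepsilon_k$. The associated graded complex is a sum of $m$ copies of the beginning of the augmented Koszul complex on the regular sequence $p,t_1,\dots,t_\nu$. It is therefore exact. By induction on the weight, every element of weight at most $g$ in $\ker\pi$ or in $\ker\Phi$ is the image of an element of weight at most $g$ under the preceding map.

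Choose a constant $m\times m'$ matrix $\iota$ such that $\pi\iota$ agrees with $\pi'$ on $W^{m'}$. The columns of $\iota\Phi'$ and of $K-\iota K'C$ lie in $\ker\pi$. Hence
\[
\iota\Phi'=\Phi X_1,\qquad K-\iota K'C=\Phi X_2,
\]
for matrices with $\deg X_1\le\delta_0$ and $\deg X_2\le\delta_0+1$. Put $H=X_1H'C+pX_2$. Then
\[
\Phi H=p\,\iota K'C+p(K-\iota K'C)=pK,\qquad \rank\ov H\le\rank\ov{H'}\le q\rho_0.
\]
So $(E,f,\pi,\Phi,H,K)$ is a system of the required type which satisfies Definition \ref{linear}(1).

The columns of $H-\varepsilon_0K$ lie in $\ker\Phi$ and have weight at most $2\delta_0+2=\delta$. Each $\varepsilon_{ik}$ has weight at least $1$. So $H-\varepsilon_0K=\Psi X_3$ with $\deg X_3\le\delta-1$. By Lemma \ref{factor}, $X_3=L'_{\delta-1}\cdots L'_1$ with all $\deg L'_i\le1$. Set
\[
L_1=\begin{pmatrix}\one\\ L'_1\end{pmatrix},\qquad
L_i=\begin{pmatrix}\one&0\\0&L'_i\end{pmatrix}\quad(1<i<\delta),\qquad
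L_\delta=(\varepsilon_0K,\ \Psi).
\]
Then $H=L_\delta\cdots L_1$. The matrix $\Phi L_\delta\cdots L_i$ equals $(pK,0)$ for $i\ge2$ and $pK$ for $i=1$. This gives Definition \ref{linear}(2).
\end{proof}

\section{Construction of the ring and the ideal}

Apply Theorem \ref{linearize} with $q=\delta+2$. For the rest of the paper we fix the resulting $\delta$-linear system $(E,f,\pi,\Phi,H,K)$ over $P=\kk[t_1,\dots,t_\nu]$, together with $m$, $v$ and $L_1,\dots,L_\delta$. It has type $(\rho,j)$, where
\begin{equation}\label{eq:j}
j=\rho+\delta+2.
\end{equation}
Put $d(p)=\nu+j(2m+1)+2$. Let $d\ge d(p)$ and $n\ge\delta+4$, and set
\[
a=(2m+1)n,\qquad c=ja.
\]
Then $a\ge n+\delta+2$ and $c\ge2a$. Let $T$ be a set of $d-1$ variables that includes
\[
t_1,\dots,t_\nu,\qquad u,\qquad\varphi_0,\dots,\varphi_{c/n-1}.
\]
Let $A$, $D$ and $V$ be as in \eqref{eq:ADV}, and put $A'=A[1/p]$.

Define a free $A'$-module
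\[
M'=U_0\oplus\dots\oplus U_{a-1}\oplus Z_0\oplus\dots\oplus Z_{c-1}
\]
and an endomorphism $y$ of $M'$ as follows. The summands $U_0,\dots,U_{n+1}$ and all the $Z_l$ have rank $m$. The ranks of the other summands are determined by the matrices in this table.
\[
\begin{array}{lll}
\text{component of }y&\text{matrix}&\text{range}\\ \hline
U_b\to U_{b+1}&\one&0\le b<n\\
U_n\to U_{n+1}&p^{-1}\one&\\
U_{n+i}\to U_{n+i+1}\quad&L_i&1\le i\le\delta\\
U_b\to U_{b+1}&\one&n+\delta<b<a-1\\
U_{a-1}\to Z_0&\Phi&\\
Z_l\to Z_{l+1}&\one&0\le l<c-1\\
Z_{c-1}\to Z_0&u\one&
\end{array}
\]
Thus $y$ moves vectors along a path of length $a$ into a cycle of length $c$. In particular, $y$ is annihilated by
\[
\theta(Y)=Y^a(Y^c-u).
\]

For a column vector $z$ of the appropriate size, let $[z]_b\in U_b$ and $\langle z\rangle_l\in Z_l$ be the corresponding elements. Then
\begin{equation}\label{eq:Theta}
y^i[z]_b=y^{i+b-a}\langle\Theta_bz\rangle_0\qquad\text{whenever }i+b\ge a,
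\end{equation}
where
\[
\Theta_b=\begin{cases}K&\text{if }b\le n,\\ \Phi L_\delta\cdots L_{b-n}&\text{if }n<b\le n+\delta,\\ \Phi&\text{if }b>n+\delta.\end{cases}
\]
By Definition \ref{linear}, each $\Theta_b$ is a matrix of degree at most $1$ over $\wt P$.

For $0<l<c$, write $l=sn+b$ with $0\le b<n$, and put
\[
\{z\}_l=\langle z\rangle_l-\varphi_s[z]_b.
\]
Let $M$ be the $A$-submodule of $M'$ spanned by
\begin{equation}\label{eq:basis}
[z]_b\quad(0\le b<a),\qquad\langle z\rangle_0,\qquad\{z\}_l\quad(0<l<c),
\end{equation}
where $z$ runs over the standard basis vectors. These elements form an $A'$-basis of $M'$. So $M$ is free over $A$, say of rank $\mu$. If $z$ is a vector of degree at most $g$ over $W[T]$, then
\begin{equation}\label{eq:clear}
p^g[z]_b\in M\qquad\text{and}\qquad p^{\,g+1+\lfloor l/c\rfloor}\,y^l\langle z\rangle_0\in M\quad\text{for all }l\ge0.
\end{equation}
Define
\[
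\lambda_i=\begin{cases}\min\{i,\delta+2\}&\text{if }0\le i<a,\\ 2&\text{if }a\le i\le c,\\ 3&\text{if }c<i<c+a.\end{cases}
\]
The value $2$ on the long middle range is what will keep $e_1(I)$ small.

\begin{Lemma}\label{action}
We have $p^{\lambda_i}y^iM\subseteq M$ for $0\le i<c+a$.
\end{Lemma}

\begin{proof}
Let $z$ be a standard basis vector, and let $0<l=sn+b<c$ as above. We have
\[
y\{z\}_l=y\langle z\rangle_l-\varphi_s[z]_{b+1},
\]
and $y\langle z\rangle_l$ is either $\langle z\rangle_{l+1}$ or $u\langle z\rangle_0$. So $py\{z\}_l\in M$. The table shows the same for the other elements of \eqref{eq:basis}. Thus $pyM\subseteq M$, and $p^iy^iM\subseteq M$ for all $i$.

Let $i<a$ and $0\le b'<a$. If $i+b'<a$, then $y^i[z]_{b'}$ is $p^{-1}$ times a vector of degree at most $\delta$ over $\wt P$ in $U_{i+b'}$. If $i+b'\ge a$, then $p^2y^i[z]_{b'}\in M$ by \eqref{eq:Theta} and \eqref{eq:clear}. In both cases $p^{\delta+1}y^i[z]_{b'}\in M$. By \eqref{eq:clear}, the elements $p^2y^i\langle z\rangle_0$ and $p^2y^i\langle z\rangle_l$ also lie in $M$. Since $p\varphi_s\in A$, it follows that $p^{\delta+2}y^iM\subseteq M$.

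Now let $i\ge a$. The images under $y^i$ of the three kinds of basis elements are
\[
y^{i+b'-a}\langle\Theta_{b'}z\rangle_0,\qquad y^i\langle z\rangle_0,\qquad y^{i+l}\langle z\rangle_0-y^{i+b-a}\langle\varphi_sKz\rangle_0.
\]
The vectors $\Theta_{b'}z$ and $\varphi_sKz$ have degree at most $1$. If $i\le c$, then $i+b'-a$ and $i+b-a$ are less than $c$, and $i+l<2c$. By \eqref{eq:clear}, $p^2$ times each image lies in $M$. If $i<c+a$, the corresponding bounds are $2c$ and $3c$, and $p^3$ suffices.
\end{proof}

View $M'$ as an $A'[Y]$-module, with $Y$ acting as $y$, and form the idealization $A'[Y]\ltimes M'$. Since $\theta(y)=0$, the principal ideal generated by $(\theta,-p^{-1}\langle v\rangle_0)$ consists of the elements $(g\theta,-p^{-1}g(y)\langle v\rangle_0)$ with $g\in A'[Y]$. Let $R'$ be the quotient by this ideal, and let $\eta$ be the image of $Y$. Then
\[
R'=\bigoplus_{i=0}^{c+a-1}A'\eta^i\ \oplus\ M'.
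\]
Here $M'$ is an ideal of square zero on which $\eta$ acts as $y$, and
\begin{equation}\label{eq:theta}
R'/M'=A'[Y]/(\theta),\qquad\theta(\eta)=p^{-1}\langle v\rangle_0.
\end{equation}
Put $\xi_i=p^{\lambda_i}\eta^i$, so that $\xi_0=1$ and $\xi_1=p\eta$. Define
\[
R=\bigoplus_{i=0}^{c+a-1}A\xi_i\ \oplus\ M.
\]

\begin{Lemma}\label{ring}
The $A$-module $R$ is a subring of $R'$.
\end{Lemma}

\begin{proof}
By Lemma \ref{action}, it suffices to show that $\xi_i\xi_k\in R$ for $i,k\ge1$. By \eqref{eq:theta},
\[
\eta^l=u\eta^{l-c}+p^{-1}y^{l-c-a}\langle v\rangle_0\qquad\text{for }l\ge c+a.
\]
Together with \eqref{eq:clear} and the definition of the $\lambda_i$, this gives $p^3\eta^l\in R$ for $a\le l\le2c$. Applying it once more, we get $p^4\eta^l\in R$ for $2c<l\le3c$.

Let $l=i+k$, so that $l\le3c$. If $l<a$, then $\lambda_i+\lambda_k\ge\lambda_l$. If $a\le l\le c$, then $\lambda_i+\lambda_k\ge2=\lambda_l$. If $c<l\le2c$, then one of $i,k$ is at least $2$, so $\lambda_i+\lambda_k\ge3$. If $l>2c$, then one of $i,k$ exceeds $c$, so $\lambda_i+\lambda_k\ge4$. In every case $\xi_i\xi_k=p^{\lambda_i+\lambda_k}\eta^l\in R$.
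\end{proof}

Let $N$ be the $A$-submodule of $M$ generated by $\fa M$ and the basis elements $[z]_b$ with $b>n$ and $\{z\}_l$ with $0<l<c$. Define
\[
I=\fa\oplus\bigoplus_{i\ge1}A\xi_i\oplus N,\qquad\m=\fa\oplus\bigoplus_{i\ge1}A\xi_i\oplus M,\qquad Q=\fa R.
\]

\section{The Hilbert coefficients and the reduction number}

We keep the notation of section 5. The right side of \eqref{eq:rossi} will be controlled by the rank $\rho$, and the left side by the degree $j$.

\begin{Proposition}\label{upper}
The ring $(R,\m)$ is Cohen-Macaulay and local of dimension $d$, with residue field $\kk$. The module $I$ is an ideal containing $\m^2$, the ideal $Q$ is a minimal reduction of $I$, and
\[
e_1(I)-e_0(I)+\ell(R/I)+1\le2c+2mn-1.
\]
\end{Proposition}

\begin{proof}
Consider the $V$-lattice
\[
L=VM+\sum_{n<b<a}y^b[V^m]_0.
\]
The operator $y$ maps every element of \eqref{eq:basis} into $VM$, except that $y[z]_n=y^{n+1}[z]_0$. Moreover, $y^a[z]_0=\langle Kz\rangle_0\in VM$. Hence $yL\subseteq L$.

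For $n<b<a$, the map $y^b:U_0\to U_b$ is $p^{-1}$ times a matrix over $\wt P$ with $m$ columns. Its contribution to $\ell_V(L/VM)$ is the rank of that matrix modulo $p$. For $b>n+\delta$ the matrix is $H$. Therefore
\[
\ell_V(L/VM)\le\delta m+a\rho.
\]

Put
\[
\B=\bigoplus_{i=0}^{c+a-1}V\eta^i\ \oplus\ p^{-1}L.
\]
By \eqref{eq:theta} and $yL\subseteq L$, this is a $V$-algebra, and $\m\subseteq p\B$. So Proposition \ref{lattice} applies to $R$.

The coordinates of an element of $L$ along $\langle z\rangle_0$, and along $[z]_b$ for $b\le n$, lie in $V$. Hence $M\cap pL\subseteq N$, and so
\[
\m^2\subseteq R\cap p^2\B\subseteq I.
\]
Since $R=A+\m$ and $I\subseteq\m$, the $A$-module $I$ is an ideal. It contains $Q$, and $\ell(R/I)=1+m(n+2)$.

By Proposition \ref{lattice}, $Q$ is a minimal reduction of $I$, and $e_0(I)=c+a+\mu$. Also
\[
\sum_i\lambda_i\le a(\delta+2)+2(c-a+1)+3(a-1)=2c+a(\delta+3)-1,
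\]
so that
\[
e_1(I)\le\ell_V(\B/VR)=\sum_i\lambda_i+\mu+\ell_V(L/VM)\le2c+a(\rho+\delta+3)+\mu+\delta m-1.
\]
By \eqref{eq:j}, we have $a(\rho+\delta+2)=c$. Therefore
\[
e_1(I)-e_0(I)+\ell(R/I)+1\le2c+m(n+\delta+2)+1\le2c+2mn-1,
\]
where the last inequality uses $n\ge\delta+4$ and $m\ge1$.
\end{proof}

To bound $r_Q(I)$ from below, we first show that $\langle v\rangle_0$ satisfies no short monic relation modulo the submodule generated by $N$.

\begin{Lemma}\label{detect}
Let $g\in D[Y]$ be a polynomial whose reduction $\ov g\in\kk[T][Y]$ is monic. If $g(y)\langle v\rangle_0\in D[y]N$, then $\deg\ov g\ge c$.
\end{Lemma}

\begin{proof}
Let $\varphi$ and $w$ be new variables, and put
\[
\E=E[\varphi,w]\big/(w^a-\varphi Y)E[\varphi,w]=\bigoplus_{i=0}^{a-1}E[\varphi]\,w^i.
\]
This is a graded $P[\varphi,w]$-module, with $P$ and $E$ in degree $0$, $\deg w=1$ and $\deg\varphi=a$. Make it a $D$-module through $D/pD=\kk[T]$ and the substitution
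\begin{equation}\label{eq:subst}
t_i\mapsto t_i,\qquad u\mapsto w^c,\qquad\varphi_s\mapsto\varphi w^{sn},
\end{equation}
in which any remaining variables are sent to zero.

Let $Z=\bigoplus_l\langle D^m\rangle_l\subseteq M'$. Define a $D$-linear map $\omega:Z\to\E$ by
\[
\omega(\langle z\rangle_l)=w^l\pi(z)\qquad(z\in W^m,\ 0\le l<c).
\]
The same formula then holds for all $z\in\wt P^m$. Since $u$ acts as $w^c$, we have $\omega y=w\omega$. By \eqref{eq:Theta}, $y^aM\subseteq Z$.

We claim that $\omega(y^aN)=0$. There are three kinds of generators of $N$. First, $y^a(\fa M)\subseteq pZ$, and $p\E=0$. Second, if $b>n$, then $\Theta_b$ is $\Phi$ times a matrix over $\wt P$. Since $\pi\Phi=0$, we get $\omega(y^a[z]_b)=w^b\pi(\Theta_bz)=0$. Third, if $l=sn+b$ with $0\le b<n$, then
\[
\omega(y^a\{z\}_l)=w^{a+l}\pi(z)-\varphi w^{sn}w^b\pi(Kz)=w^l(w^a-\varphi Y)\pi(z)=0.
\]
This proves the claim.

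Let $g^\sharp\in P[\varphi,w]$ be obtained from $\ov g(w)$ by the substitution \eqref{eq:subst}. The hypothesis and the claim give
\[
0=\omega\big(y^ag(y)\langle v\rangle_0\big)=g^\sharp w^af=g^\sharp\varphi\,Yf.
\]
Multiplication by $\varphi$ is injective on $\E$. So $g^\sharp$ annihilates $Yf$, and so does each homogeneous component of $g^\sharp$.

Suppose that $k=\deg\ov g<c$. Modulo $\varphi$, the polynomial $g^\sharp-w^k$ involves only powers $w^{i+ci'}$ with $0\le i<k$ and $i'\ge0$. None of these is $w^k$. Write $k=ak_1+k_0$ with $0\le k_0<a$. The component of degree $k$ of $g^\sharp$ is then
\[
\sum_{i=0}^{k_1}\gamma_i\,\varphi^iw^{k-ai}\qquad\text{with }\gamma_i\in P\text{ and }\gamma_0=1.
\]
Applying it to $Yf$, we obtain
\[
\varphi^{k_1}w^{k_0}\Big(\sum_{i=0}^{k_1}\gamma_iY^{k_1-i}\Big)Yf=0\quad\text{in }\E.
\]
Hence a monic polynomial of degree $k_1$ in $P[Y]$ annihilates $Yf$ in $E$. But $k_1<c/a=j$, and the system has type $(\rho,j)$. This is a contradiction.
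\end{proof}

\begin{Proposition}\label{lower}
We have $r_Q(I)\ge2c+a-1$.
\end{Proposition}

\begin{proof}
Since $\lambda_i\ge2$ for $i\ge2$, we have
\[
p^{-1}I\subseteq D+D\eta+pD[\eta]+p^{-1}N
\]
in $R'$. Let $r=r_Q(I)$. As $M'$ has square zero, it follows that
\[
p^{-r}I^r\subseteq\sum_{i=0}^rD\eta^i+pD[\eta]+p^{-1}D[y]N.
\]
Now $(p\eta)^{r+1}\in I^{r+1}=QI^r=\fa I^r$, and $\fa\subseteq pD$. So $\eta^{r+1}$ lies in the $D$-module on the right. In other words, there is a polynomial $h\in D[Y]$ such that $\ov h$ is monic of degree $r+1$ and
\[
h(\eta)\in p^{-1}D[y]N\subseteq M'.
\]
By \eqref{eq:theta}, $h=g\theta$ for some $g\in A'[Y]$. Since $\theta$ is monic and lies in $D[Y]$, we have $g\in D[Y]$, and $\ov g$ is monic of degree $r+1-c-a$. Again by \eqref{eq:theta},
\[
g(y)\langle v\rangle_0=p\,h(\eta)\in D[y]N.
\]
Lemma \ref{detect} gives $r+1-c-a\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
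We may assume that $n\ge\delta+4$. Take $R$, $I$ and $Q$ as in section 5. The ring $R$ is free over $A$, so it has mixed characteristic $(0,p)$. By Propositions \ref{upper} and \ref{lower},
\[
r_Q(I)-\big(e_1(I)-e_0(I)+\ell(R/I)+1\big)\ge(2c+a-1)-(2c+2mn-1)=n.\qedhere
\]
\end{proof}

\begin{Remark}
The rings in Theorem \ref{main} are not reduced, and we have made no attempt to minimize $d(p)$. The minimal reduction $Q$ is a special one, with $p$ among its minimal generators. So the theorem does not decide the weaker form of \eqref{eq:rossi} in which $r_Q(I)$ is replaced by its minimum over all minimal reductions. Nor does it decide Rossi's conjecture for rings containing a field of small positive characteristic.
\end{Remark}

\end{document}
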